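\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Instrumental Variable Identification of Marginal Structural Models in Continuous Time with Heterogeneous Compliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michael et al.\ (2024) showed that a time-varying instrumental variable (IV) identifies a marginal structural mean model, provided that no unmeasured confounder predicts compliance. We show that this proviso can be removed when treatment unfolds in continuous time. If the IV acts on the current rates of switching treatment, and brief changes of treatment have small effects, then one binary IV process identifies the population mean outcome under every treatment path. The treatment may be discrete or continuous. We assume neither monotonicity nor any homogeneity of compliance or of treatment effects. We require a relevance condition whose truth is determined by the observed law, and we prove a converse showing its necessity. For binary treatment we give a weighted estimator and show that the minimax error is $\exp\{-\Theta(\sqrt{\log n})\}$. Assuming that compliance is a known constant improves this only to $\exp\{-\Theta(\sqrt{\log n\log\log n})\}$.
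\end{abstract}

\section{Introduction}

A marginal structural mean model (MSMM) describes the mean outcome of a population under each time-varying treatment regime (Robins, 2000). Under unmeasured confounding one would like to identify such a model with an instrumental variable (IV). The obstacle is that an IV reveals most about the subjects who respond to it most, and they need not be representative. For a point treatment, a valid IV yields only bounds on the population effect (Balke and Pearl, 1997) or, under monotonicity, an effect among compliers (Imbens and Angrist, 1994). Michael, Cui, Lorch and Tchetgen Tchetgen (2024), building on Wang and Tchetgen Tchetgen (2018), identified MSMMs by assuming \emph{independent compliance type}: the additive effect of the IV on treatment does not vary with the unmeasured confounders. They also showed that, in discrete time, weighting requires a condition of this kind.

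We prove that in continuous time no such condition is needed. The confounders may have any dimension, may be affected by earlier treatment, and may determine the size and the sign of both compliance and the treatment effect. A binary IV nevertheless identifies the joint distribution of the outcome and the \emph{latent} rates of switching treatment, and with it the MSMM. Two structural assumptions take the place of independent compliance type. Past values of the IV do not affect switching directly, and the system responds continuously to the treatment path. Our converse shows that these assumptions do not suffice without a relevant IV. We also determine the statistical cost. The best possible error decays more slowly than any power of the sample size, and this remains so under independent compliance type.

Earlier IV methods for population effects of time-varying treatments restrict heterogeneity. Robins (1994) restricts treatment effects through a structural nested model, and Han (2021) assumes rank similarity. Cui et al.\ (2023) and Chen, Zhang and Cui (2025) extend the no-interaction condition on compliance to Cox models and to general instruments. Pennig, Mogensen and Kilbertus (2026) treat stationary stochastic differential equations in which the confounder enters the outcome drift additively. Without such restrictions, the available results give bounds (Chen and Zhang, 2023) or local effects (Sojitra and Syrgkanis, 2024). For a point treatment, Yao and Yin (2026) allow both kinds of heterogeneity but require monotonicity and two proxies. Our intensity framework follows Lok (2008) and R{\o}ysland (2011), who assume no unmeasured confounding. The idea that event timing, repeated spells and time-varying covariates reveal latent heterogeneity comes from duration analysis, where it is used with multiplicative frailty models (Honor\'e, 1993; Abbring and van den Berg, 2003; Brinch, 2007).

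Section 2 sets up the model. Section 3 gives the identification theorem and Section 4 its converse. Section 5 presents the estimator and the minimax rates, and Section 6 discusses limitations. Proofs are in the appendices.

\section{Background}

We observe i.i.d.\ copies of $(Z,A,L,Y)$. Here $Z$ is a binary IV process, $A$ a treatment process and $L$ a covariate process, all on $[0,1]$, and $Y$ is a bounded outcome. The treatment space $\cA\subset\mathbb{R}$ contains $0$. It is either a finite set, with $\nu$ counting measure, or a compact interval, with $\nu$ Lebesgue measure. The paths of $Z$ and $A$ are right-continuous step functions with finitely many jumps, and $Z_0=A_0=0$.

A \emph{regime} $a$ is any such $\cA$-valued step function, with any initial value. We write $\|a-a'\|=\int_0^1|a_t-a'_t|\,dt$. The potential outcome under $a$ is $Y_a$. An MSMM is a model for the map $a\mapsto\EE(Y_a)$, such as the cumulative dose model
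\begin{equation}\label{eq:msmm}
\EE(Y_a)=\beta_0+\beta_1\int_0^1a_t\,dt .
\end{equation}

Densities of paths that start at $0$ are taken relative to the measure $\mu$ under which, for each number of jumps, the ordered jump times have Lebesgue measure and each new treatment level has measure $\nu$. The path without jumps has mass one. We use the likelihood formula for point processes (Jacod, 1975; Br\'emaud, 1981): a jump process with bounded predictable intensities has density equal to the product of the intensities of its jumps, times the exponential of minus the integrated total intensity. We also use the fact that a predictable intensity is determined by the law of the process, almost surely at almost every time and at the jump times.

\section{Identification of counterfactual means using IVs}

Let $U$ be an unobserved random element of an arbitrary measurable space. It collects a subject's traits together with all the noise that drives the confounders. A time-varying confounder affected by earlier treatment, whether measured or not, is then a function of $U$ and the treatment history. All functions below are jointly measurable.

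\begin{assumption}[Consistency, latent ignorability and exclusion]\label{as:1}
$L$ is a nonanticipating function of $A$ and $U$, and $\EE(Y\mid Z,A,U)=m(A,U)$, where $m(a,U)=\EE(Y_a\mid U)$ is uniformly bounded.
\end{assumption}

\begin{assumption}[IV independence and positivity]\label{as:2}
Given $U$ and the past, $Z$ switches with a bounded intensity $\rho_t>0$ that is a predictable function of the observed history of $(Z,A,L)$.
\end{assumption}

\begin{assumption}[Contemporaneous IV effect]\label{as:3}
$A$ and $Z$ have no common jumps. Given $U$ and the past, $A$ jumps from $x=A_{t-}$ into $dy$, $y\ne x$, at rate $\lambda^{Z_{t-}}_t(x,y;A,U)\,\nu(dy)$. The function $\lambda^z_t(x,y;a,u)$ depends on $a$ only through its values before $t$, is continuous in $(x,y)$, and lies in $(0,\Lambda]$ for a constant $\Lambda\ge1$.
\end{assumption}

For finite $\cA$ we set the unused values $\lambda^z_t(x,x;a,u)$ equal to $1$.

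\begin{assumption}[Continuity]\label{as:4}
The map $a\mapsto m(a,U)$ is continuous in probability for $\|\cdot\|$. So is the map $(t,a)\mapsto\lambda^z_t(\cdot,\cdot\,;a,U)$, in the uniform norm, at every $(t,a)$ with $t$ outside a finite set of \emph{exceptional times}, which includes $0$ and $1$.
\end{assumption}

Assumptions \ref{as:1}--\ref{as:3} are a continuous-time form of the causal graph in Figure 2 of Michael et al.\ (2024), in which $Z_t$ affects later treatments only through current treatment and later values of the IV. Their formal assumptions also permit direct lagged effects of the IV on treatment, and ours do not. Assumption \ref{as:4} says that a very brief change of treatment has a very small effect. It holds, for instance, if the confounders solve stochastic differential equations whose coefficients are Lipschitz in the state and the treatment, and $m$ and $\lambda$ are continuous functions of the confounders. It fails if the switching rates depend on the number of earlier switches.

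We often suppress $(a,U)$. Define the subject's \emph{compliance} $\delta_t=\lambda^1_t-\lambda^0_t$ and the operators
\[
(Q^z_tf)(x)=\int\lambda^z_t(x,y)\{f(y)-f(x)\}\,\nu(dy),\qquad \Delta_t=Q^1_t-Q^0_t .
\]
Call the pair $(\lambda^0_t,\lambda^1_t)$ \emph{relevant} if every continuous $f$ with $\Delta_tf=0$ is constant.

\begin{assumption}[IV relevance]\label{as:5}
For $\mu$-almost every $a$ and almost every $t$, the pair $(\lambda^0_t,\lambda^1_t)$ at $(a,U)$ is almost surely relevant.
\end{assumption}

\begin{theorem}\label{thm:id}
Suppose a model satisfies Assumptions \ref{as:1}--\ref{as:5}. Then every model that satisfies Assumptions \ref{as:1}--\ref{as:4} and gives the same law to $(Z,A,L,Y)$ also satisfies Assumption \ref{as:5}, and has the same value of $\EE(Y_a)$ for every regime $a$.
\end{theorem}

Thus the saturated MSMM is identified, and relevance is a property of the observed law.

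\begin{example}[Relevance]
For binary treatment, relevance means that $\delta_t(0,1)\ne0$ or $\delta_t(1,0)\ne0$. The IV must have some effect on starting or on stopping, of any size and either sign. For finite $\cA$ it means that the matrix $\Delta_t$ has its largest possible rank, $|\cA|-1$. For a continuous dose it holds, for example, when the IV prompts dose increases only, so that $\delta_t(x,y)>0$ for $y>x$ and $\delta_t(x,y)=0$ for $y<x$. Indeed, if $\Delta_tf=0$, then $f$ is constant to the right of any point where it attains its maximum or its minimum. Both extremes therefore equal the value of $f$ at the highest dose.
\end{example}

We now describe the argument. Write $\lambda^z_t(x,\bullet)=\int_{y\ne x}\lambda^z_t(x,y)\nu(dy)$, and likewise $\delta_t(x,\bullet)$. Given $U=u$, the density of $(Z,A)$ at $(z,a)$ is $R\cdot K(a\mid z,u)$, where
\begin{align}
R&=\prod_{t:\,z_t\ne z_{t-}}\rho_t\;\exp\Big(-\int_0^1\rho_t\,dt\Big),\nonumber\\
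K(a\mid z,u)&=\prod_{t:\,a_t\ne a_{t-}}\lambda^{z_{t-}}_t(a_{t-},a_t;a,u)\;\exp\Big(-\int_0^1\lambda^{z_t}_t(a_t,\bullet\,;a,u)\,dt\Big).\label{eq:K}
\end{align}
By Assumption \ref{as:2}, $\rho$ is the intensity of $Z$ given the observed past, so the observed law determines $R$. For any $\mu\otimes\mu$-integrable $w$,
\begin{equation}\label{eq:F}
\EE\{w(Z,A)Y/R\}=\iint wF\,d\mu\,d\mu,\qquad F(z,a)=\EE\{K(a\mid z,U)\,m(a,U)\}.
\end{equation}
Hence $F$ is identified almost everywhere. It differs from $\EE(Y_a)$ by the latent propensity $K$, which we must remove.

To do so, compare subjects who follow $a$ with subjects who follow $a$ except for brief excursions. An excursion barely changes $m$, but it multiplies $K$ by the rates of its jumps. Call $t$ \emph{ordinary} if it is neither exceptional nor a jump time of $a$. At ordinary times define the \emph{probes}
\begin{align*}
B_t(x)&=\lambda^0_t(a_t,x)\,\lambda^0_t(x,a_t),\\
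C^z_t(x,y)&=\lambda^0_t(a_t,x)\,\lambda^z_t(x,y)\,\lambda^0_t(y,a_t),\\
D_t(x)&=B_t(x)\,\delta_t(x,\bullet).
\end{align*}
These are bounded functions of $U$.

\begin{lemma}\label{lem:probe}
Under Assumptions \ref{as:1}--\ref{as:4}, let $a$ start at $0$ and have no jump at an exceptional time. For any probes $X_1,\dots,X_k$, with $k\ge0$ and repetitions allowed,
\[
\EE\{K(a\mid0,U)\,m(a,U)\,X_1\cdots X_k\}
\]
is identified. The same holds with $m$ replaced by $1$.
\end{lemma}

\begin{lemma}\label{lem:gauge}
If two pairs of positive continuous kernels have the same probes at time $t$, and one pair is relevant, then the pairs are equal.
\end{lemma}

Lemma \ref{lem:probe} gives the joint distribution of the probes under the signed measure $Km\,d\PP$. Lemma \ref{lem:gauge} shows that $K$ is a function of the probes, so it can be divided out. The second lemma uses the classical fact that products around cycles determine a positive matrix up to diagonal similarity (Saunders and Schneider, 1978). The IV removes the similarity through an eigenvector condition, a device also found in Ross (2015).

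\begin{example}[Two-state Markov chain]
Suppose a subject starts treatment at rate $r+z\delta$ and stops at rate $s$, where $(r,s,\delta)$ depends on $U$ and $\delta\ne0$. On the never-treated path, $K=e^{-r}$, and three of the probes are $B=B_t(1)=rs$, $C=C^1_t(0,1)=(r+\delta)s$ and $D=D_t(0)=\delta$. Let $\Gamma$ be their distribution under $e^{-r}m(0,U)\,d\PP$. Its moments are identified, and
\[
\EE(Y_0)=\int\exp\{BD/(C-B)\}\,d\Gamma .
\]
So the mean under no treatment is identified even by an IV that only hastens initiation.
\end{example}

\begin{remark}
Theorem \ref{thm:id} applies to any bounded function of $(L,Y)$ that satisfies Assumptions \ref{as:1} and \ref{as:4} in place of $Y$. With that proviso it identifies counterfactual distributions and means conditional on baseline covariates. For finite $\cA$ it also identifies the value of a dynamic regime with finitely many fixed decision times: multiply $Y_a$ by the indicator that the decision rule selects $a$, and sum over $a$.
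\end{remark}

\section{Converse}

If relevance fails in a fixed direction over any time interval, however short, identification fails.

\begin{theorem}\label{thm:conv}
Suppose Assumptions \ref{as:1}--\ref{as:4} hold, $Y$ is binary, and $\eta\le m\le1-\eta$ for some $\eta>0$. Suppose there are an open interval $I$ and a measurable family of continuous functions $g_u$ on $\cA$, with $g_U$ nonconstant with positive probability, such that $\Delta_t(a,u)g_u=0$ for all $t\in I$ and all $a,u$. Then there are a regime $d$ and a second model satisfying Assumptions \ref{as:1}--\ref{as:4} with the same observed law and a different value of $\EE(Y_d)$. For binary treatment, $d$ may be any regime.
\end{theorem}

In particular, for such outcomes, let $\cA$ be finite and let the null space of $\Delta_t(a,u)$ depend only on $u$. Then all counterfactual means are identified \emph{if and only if} Assumption \ref{as:5} holds. Taking $\Delta\equiv0$ shows that continuity and random timing do not identify the MSMM without an IV.

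\begin{example}[Continuity cannot be dropped]
Let treatment be binary, $U$ uniform on $\{1,2\}$, both switching rates $U+z$, and $m\equiv1/2$. Compliance is the same for everyone. Add $\epsilon(-e)^u$ to $m(a,u)$ at the single path $a\equiv0$. Since $K(0\mid z,u)=\exp(-u-\int z)$, the observed law of a binary outcome is unchanged. However, $\EE(Y_0)$ moves by $\epsilon(e^2-e)/2$. In continuous time, independent compliance type is therefore neither necessary nor, on its own, sufficient.
\end{example}

\section{Estimation and inference}

From here on $\cA=\{0,1\}$. Inverting moments is an awkward basis for estimation, so we use signed weights. Such weights also appear in Abadie (2003) and Michael et al.\ (2024). Ours amplify the IV whenever treatment departs from the target regime, and keep doing so until treatment returns. Because of this feedback, the amplification does not have to match any subject's compliance. The idea is clearest in discrete time.

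\begin{example}[Discrete time]
Consider $T$ visits. Given $U$, the treatment history and $Z_t$, let treatment switch at visit $t$ with probability at most $\epsilon$, whatever the earlier values of the IV. Suppose that taking $Z_t\ne A_{t-1}$ rather than $Z_t=A_{t-1}$ raises this probability from $p$ to $p'\ge p+\alpha\epsilon$. Let $f_t$ be the probability of the realized $Z_t$ given the observed past, and assume both values of $Z_t$ are possible. For a target $d$ such that $(0,d_1,\dots,d_T)$ has $J$ changes, use the weight
\[
\prod_{t=1}^T\frac{\one\{Z_t=d_t\}+(\epsilon^{-1}-1)\,\one\{A_{t-1}\ne d_t\}\,(2\cdot\one\{Z_t=d_t\}-1)}{f_t}.
\]
Summing over the IV leaves a true probability law for $A$ given $U$. An off-target subject switches with probability $p+(p'-p)/\epsilon\in[\alpha,1]$, and an on-target subject with probability at most $\epsilon$. Under this law $\pi_t=\PP(A_t\ne d_t\mid U)$ satisfies $\pi_t\le\epsilon+(1-\alpha)\pi_{t-1}+\one\{d_t\ne d_{t-1}\}$. Hence $\sum_t\pi_t\le(\epsilon T+J)/\alpha$. If $|m(a,u)-m(d,u)|\le T^{-1}\sum_t|a_t-d_t|$, the weighted mean of $Y$ is within $(\epsilon+J/T)/\alpha$ of $\EE(Y_d)$.
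\end{example}

In continuous time we amplify short pulses of the IV. We use pulses in pairs, so that compliance enters as a product of two factors of the same sign and its direction need not be known.

Fix a regime $d$, an integer $M$, a gain $\gamma>0$, and $h$ with $1/(2h)$ an integer. Cut $[0,1]$ into cells of length $2h$, each with two halves. The cell starting at $s$ is a \emph{trial} if $A_s\ne d_s$ and fewer than $M$ earlier cells were trials. A half-cell contains a \emph{pulse} if $Z$ jumps exactly twice in it, once in its first third and once in its last third. For each half-cell put
\[
o=\one\{Z\text{ does not jump}\},\qquad q=9h^{-2}\one\{\text{pulse}\}-o .
\]
Mark the two halves of a cell by $'$ and $''$, and define
\begin{equation}\label{eq:W}
W_d=\frac1R\prod_{\text{cells}}\Big(o'o''-\gamma\,q'q''\,\one\{\text{trial, and $A$ does not jump in the first half}\}\Big).
\end{equation}
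The estimator of $\EE(Y_d)$ is the sample mean $\hat\theta_d=\PP_n(W_dY)$. It involves no model for treatment or compliance.

Fix $c>0$ and $\Lambda\ge\max(1,4c)$. Let $\cM$ be the class of models that satisfy Assumptions \ref{as:1}--\ref{as:4} and the following conditions:
\begin{enumerate}
\item[(i)] $\Lambda^{-1}\le\rho_t\le\Lambda$;
\item[(ii)] $|\delta_t(x,1-x;a,u)|\ge c$, with a sign that depends only on $(x,u)$;
\item[(iii)] $|Y|\le1$, $|m|\le1$, and $|m(a,u)-m(a',u)|\le\|a-a'\|$.
\end{enumerate}
Let $\cM_0\subset\cM$ be the subclass with $\delta_t(x,1-x;a,u)\equiv c$. This is independent compliance type in its strongest form. Estimators may use $\rho$, as in an encouragement trial. Let $\mathcal{R}_n(\cdot)$ be the minimax mean absolute error for $\beta_1$ over the members of a class that satisfy (\ref{eq:msmm}).

\begin{theorem}\label{thm:rate}
Let $\kappa=c^2/(120\Lambda^2)$. For all large $n$,
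\begin{align*}
\exp\big(-5\sqrt{\log n}\big)&\le\mathcal{R}_n(\cM)\le\exp\big(-\kappa\sqrt{\log n}\big),\\
\exp\big(-4\sqrt{\log n\log\log n}\big)&\le\mathcal{R}_n(\cM_0)\le\exp\big(-\tfrac19\sqrt{\log n\log\log n}\big).
\end{align*}
The upper bounds are attained by $\hat\theta_1-\hat\theta_0$, the contrast of the two constant regimes, with the tuning given in Appendix C. For each fixed regime $d$ they also bound the worst-case error of $\hat\theta_d$ over the whole class, without (\ref{eq:msmm}).
\end{theorem}

The error decays faster than any power of $\log n$ and more slowly than any power of $n$. Michael et al.\ (2024) found that stabilization does not control their weights as the number of visits grows. The bound for $\cM_0$ shows that in continuous time a related difficulty affects every estimator. Independent compliance type gains only a factor of order $\sqrt{\log\log n}$ in the exponent.

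\begin{remark}\label{rem:null}
The proof of the upper bounds does not use continuity of the intensities. Under (i)--(iii), identification and these rates therefore hold even when switching depends on the number and timing of earlier switches. The estimator also preserves the null hypothesis. If $m(a,u)$ does not depend on $a$, then $\EE(W_dY)=\EE(Y)$ for all $d,h,M,\gamma$, under Assumptions \ref{as:1}--\ref{as:3} alone. With fixed tuning and (i), the variable $(W_1-W_0)Y$ is bounded, and the usual test that its mean is zero is an asymptotically valid test of no treatment effect under any pattern of compliance.
\end{remark}

\section{Discussion}

A binary IV that varies in continuous time can identify population effects without homogeneity or monotonicity. This does not conflict with the discrete-time impossibility results. Here the exact times of treatment changes remain random given the confounders, and nearby treatment paths have nearby consequences. Neither feature has any force with a fixed number of visits.

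Several questions remain open. We do not know how far direct lagged effects of the IV on treatment can be allowed. Theorems \ref{thm:id} and \ref{thm:conv} leave undecided some failures of relevance, such as those in which the null space of $\Delta_t$ moves with time or history. Our estimation results cover binary treatment with a known IV intensity, and the constants in the exponents do not match. Finally, the rates are slow, so most applications will need further modeling. By Theorem \ref{thm:id}, the purpose of such modeling is precision, since identification already holds.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abadie, A. (2003). Semiparametric instrumental variable estimation of treatment response models. \emph{J. Econometrics} 113, 231--263.

Abbring, J. H. and van den Berg, G. J. (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica} 71, 1491--1517.

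Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Amer. Statist. Assoc.} 92, 1171--1176.

Br\'emaud, P. (1981). \emph{Point Processes and Queues}. Springer.

Brinch, C. N. (2007). Nonparametric identification of the mixed hazards model with time-varying covariates. \emph{Econometric Theory} 23, 349--354.

Chen, S. and Zhang, B. (2023). Estimating and improving dynamic treatment regimes with a time-varying instrumental variable. \emph{J. R. Stat. Soc. B} 85, 427--453.

Chen, S., Zhang, P. and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.

Cui, Y., Michael, H., Tanser, F. and Tchetgen Tchetgen, E. (2023). Instrumental variable estimation of the marginal structural Cox model for time-varying treatments. \emph{Biometrika} 110, 101--118.

Han, S. (2021). Identification in nonparametric models for dynamic treatment effects. \emph{J. Econometrics} 225, 132--147.

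Honor\'e, B. E. (1993). Identification results for duration models with multiple spells. \emph{Rev. Econ. Stud.} 60, 241--246.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.

Jacod, J. (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31, 235--253.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

Lok, J. J. (2008). Statistical modeling of causal effects in continuous time. \emph{Ann. Statist.} 36, 1464--1507.

Michael, H., Cui, Y., Lorch, S. A. and Tchetgen Tchetgen, E. J. (2024). Instrumental variable estimation of marginal structural mean models for time-varying treatment. \emph{J. Amer. Statist. Assoc.} 119, 1240--1251. arXiv:2004.11769.

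Pennig, L., Mogensen, S. W. and Kilbertus, N. (2026). Instrumental variables in continuous-time stochastic processes. arXiv:2611.07674.

Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Comm. Statist. Theory Methods} 23, 2379--2412.

Robins, J. M. (2000). Marginal structural models versus structural nested models as tools for causal inference. In \emph{Statistical Models in Epidemiology, the Environment, and Clinical Trials}, 95--133. Springer.

Ross, S. (2015). The recovery theorem. \emph{J. Finance} 70, 615--648.

R{\o}ysland, K. (2011). A martingale approach to continuous-time marginal structural models. \emph{Bernoulli} 17, 895--915.

Saunders, B. D. and Schneider, H. (1978). Flows on graphs applied to diagonal similarity and diagonal equivalence for matrices. \emph{Discrete Math.} 24, 205--220.

Sojitra, R. B. and Syrgkanis, V. (2024). Dynamic local average treatment effects. arXiv:2405.01463.

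Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{J. R. Stat. Soc. B} 80, 531--550.

Yao, Z. and Yin, G. (2026). Bridging local and population causal effects: a proximal instrumental variable approach. arXiv:2609.22383.
\par}

\appendix

\section{Appendix: Proof of Theorem \ref{thm:id}}

Fix two models that satisfy Assumptions \ref{as:1}--\ref{as:4} and have the same observed law. Use a common $\Lambda$ and the union of their exceptional times. ``Identified'' means equal in the two models.

\begin{proof}[Proof of Lemma \ref{lem:probe}]
Parameterize $(z,a)$ by its jump times and levels, with the numbers of jumps fixed. Consider the open set on which no jump of $a$ occurs at an exceptional time or at a jump of $z$. On this set the jump factors in (\ref{eq:K}), and $m$, are continuous in probability. The integrand in the exponent is bounded and, for almost every $t$, continuous in probability. By Fubini's theorem and bounded convergence, the exponent is continuous in $L^1(\PP)$. Hence $F$ is continuous on this set. By (\ref{eq:F}) it is identified almost everywhere, and so at every point of the set.

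The probes are bounded and are continuous in probability in $(t,x,y)$. We may therefore assume that their times are distinct. If $\cA$ is an interval, we may also assume that the levels $a_t,x,y$ in each probe are distinct.

For small $h$, build paths $a^h$ and $z$ from $a$ and the zero path by making one change for each probe, at that probe's time $t$.
\begin{itemize}
\item For $B_t(x)$, set $a^h=x$ on $[t,t+3h)$.
\item For $C^j_t(x,y)$, set $a^h=x$ on $[t,t+h)$ and $a^h=y$ on $[t+h,t+3h)$. Set $z=j$ on $[t+h/2,t+3h/2)$.
\item For $D_t(x)$, set $a^h=x$ on $[t,t+3h)$. Set $z=\zeta_t$ on $[t+h,t+2h)$, where $\zeta_t\in\{0,1\}$ is a free parameter.
\end{itemize}
If $\cA$ is finite, a step from a level to itself is not a jump and contributes the factor $1$, as in our convention for $\lambda(x,x)$.

The value $F(z,a^h)$ is identified for every choice of the $\zeta_t$. The path $a^h$ does not depend on $\zeta_t$, which enters $K(a^h\mid z,U)m(a^h,U)$ only through the factor
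\[
\exp\Big(-\zeta_t\int_{t+h}^{t+2h}\delta_s(x,\bullet\,;a^h,U)\,ds\Big).
\]
For each $D$ probe, subtract the value at $\zeta_t=1$ from the value at $\zeta_t=0$ and divide by $h$. This replaces the displayed factor by a bounded one that tends in probability to $\delta_t(x,\bullet\,;a,U)$ as $h\to0$.

Since $\|a^h-a\|\to0$, the factors for the inserted jumps tend in probability to the rates that appear in the probes. The remaining factors tend in probability to $K(a\mid0,U)m(a,U)$. Bounded convergence gives the claim. For the last statement, replace $Y$ by $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
Drop $t$ and put $x_0=a_t$. Let $\lambda$ be the relevant pair and $\tilde\lambda$ the other. Define $f(x)=\tilde\lambda^0(x_0,x)/\lambda^0(x_0,x)$, which is positive and continuous. Equality of the $B$ probes gives $\tilde\lambda^0(y,x_0)=\lambda^0(y,x_0)/f(y)$. Equality of the $C$ probes then gives
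\[
\tilde\lambda^z(x,y)=\lambda^z(x,y)f(y)/f(x),\qquad z=0,1 .
\]
Equality of the $D$ probes gives $\tilde\delta(x,\bullet)=\delta(x,\bullet)$. That is, $\int\delta(x,y)\{f(y)/f(x)-1\}\nu(dy)=0$ for all $x$. So $\Delta f=0$, hence $f$ is constant and $\tilde\lambda=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
We use two facts about Polish spaces (Kechris, 1995, Theorems 15.1 and 21.10). A continuous map that is injective on a Borel set maps it Borel-isomorphically onto a Borel set. Projections of Borel sets are universally measurable.

Fix a path $a$ as in Lemma \ref{lem:probe} for which the condition in Assumption \ref{as:5} holds in the first model. This covers $\mu$-almost every $a$. Choose a countable dense set $\cT$ of ordinary times at which the pair in the first model is almost surely relevant. Let $\Theta$ be the Polish space of pairs of continuous functions $\cA^2\to(0,\Lambda]$. In either model put
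\[
\vartheta=\big(\lambda^0_t(\cdot,\cdot\,;a,U),\lambda^1_t(\cdot,\cdot\,;a,U)\big)_{t\in\cT}\in\Theta^{\cT}.
\]
Let $\Phi(\vartheta)$ list the probes with times in $\cT$ and levels in a countable dense subset of $\cA$. The map $\Phi$ is continuous and takes values in a compact product of intervals. Write $K=K(a\mid0,U)$ and $m=m(a,U)$. By Lemma \ref{lem:probe} and the Stone--Weierstrass theorem, the distributions of $\Phi(\vartheta)$ under $K\,d\PP$ and under $Km\,d\PP$ are identified.

The set of pairs that are not relevant is the projection of the Borel set $\{(\lambda,f):f\text{ nonconstant},\ \Delta f=0\}$, so it is universally measurable. Hence there is a Borel set $E\subset\Theta^{\cT}$, all of whose elements have relevant coordinates, with $\vartheta\in E$ almost surely in the first model. By Lemma \ref{lem:gauge}, $\Phi$ is injective on $E$ and $\Phi^{-1}(\Phi(E))=E$. So $\Phi(E)$ is Borel and $\Phi$ has a Borel inverse on it.

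In both models the distribution of $\Phi(\vartheta)$ under $K\,d\PP$ is carried by $\Phi(E)$. Since $K>0$, we get $\vartheta\in E$ almost surely in the second model too. Almost every $t$ can be included in $\cT$, so the second model satisfies Assumption \ref{as:5}. Applying the inverse of $\Phi$ shows that the distribution $\Gamma$ of $\vartheta$ under $Km\,d\PP$ is identified.

Next, choose a point of $\cT$ in each dyadic interval of length $2^{-j}$. In (\ref{eq:K}), replace the time index of each $\lambda^0_t$ by the point chosen in the interval containing $t$. The result is a Borel function of $\vartheta$. By Assumption \ref{as:4} it tends to $K$ in probability in both models as $j\to\infty$, and so almost surely along a common subsequence. Thus $K=k(\vartheta)$ almost surely, for one Borel function $k$ common to the two models. It follows that
\[
\EE(Y_a)=\EE\{Km/k(\vartheta)\}=\int k^{-1}\,d\Gamma
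\]
is identified. The integral converges absolutely because $m$ is bounded.

The paths $a$ just treated are dense among all regimes, and $a\mapsto\EE(Y_a)$ is continuous by Assumption \ref{as:4}. The conclusion follows for every regime.
\end{proof}

\section{Appendix: Proof of Theorem \ref{thm:conv}}

We split each latent type into two by a Doob $h$-transform. Scale $g=g_u$ so that $|g|\le1$. Let $\varphi$ be a smooth probability density with compact support in $I$, and put
\[
\xi_t(x;a,u)=\varphi(t)g(x)-\int_0^t\big\{\varphi'(s)g(a_s)+\varphi(s)(Q^0_sg)(a_s)\big\}\,ds .
\]
This function is bounded and continuous in probability in $(t,a)$, and it vanishes at $t=0$. Its value at $t=1$ does not depend on $x$, and we call that value $\xi(a,u)$. Choose $\epsilon>0$ with $|\epsilon\xi_t|\le1/2$.

The second model has latent variable $(U,\sigma)$, where $\sigma=\pm1$ is an independent fair sign. It keeps $L$ and $\rho$. With $H_t(x)=1+\sigma\epsilon\xi_t(x)$, it has
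\[
\tilde\lambda^z_t(x,y)=\lambda^z_t(x,y)\frac{H_t(y)}{H_t(x)},\qquad \tilde m=m+\frac\eta2(\sigma-\epsilon\xi)\in[0,1].
\]
Assumptions \ref{as:1}--\ref{as:4} hold with $3\Lambda$ in place of $\Lambda$.

Since $\varphi\,Q^0g=\varphi\,Q^1g$, between jumps of $a$ we have, for either value of $z$,
\[
\frac{d}{dt}\log H_t(a_t)=-\frac{\sigma\epsilon\varphi(t)(Q^z_tg)(a_t)}{H_t(a_t)}=\lambda^z_t(a_t,\bullet)-\tilde\lambda^z_t(a_t,\bullet).
\]
At a jump, $H_t(a_t)$ is multiplied by $\tilde\lambda/\lambda$. Hence (\ref{eq:K}) gives $\tilde K=(1+\sigma\epsilon\xi)K$ for every path $z$. The averages over $\sigma$ of $1+\sigma\epsilon\xi$ and of $(1+\sigma\epsilon\xi)(\sigma-\epsilon\xi)$ are $1$ and $0$. So $\tilde K$ and $\tilde K\tilde m$ average to $K$ and $Km$. Because $Y$ is binary, the observed law is unchanged. The mean under a regime $d$ changes by $-\tfrac12\eta\epsilon\,\EE\,\xi(d,U)$.

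It remains to choose $d$ and $\varphi$ with $\PP\{\xi(d,U)\ne0\}>0$. We can then replace $g_u$ by $-g_u$ wherever $\xi(d,u)<0$, which makes the expectation positive. If $d$ equals a constant $x$ on the support of $\varphi$, then
\[
\xi(d,u)=-\int\varphi(s)\,(Q^0_sg)(x;d,u)\,ds .
\]
For binary treatment and nonconstant $g$, the integrand's factor $(Q^0_sg)(x)$ is nonzero with a fixed sign. So any $d$ works, with $\varphi$ supported on an interval where $d$ is constant.

In general, fix a nonexceptional $t\in I$. If $g$ is nonconstant, then $(Q^0_tg)(\cdot\,;0,U)$ is negative at a maximizer of $g$, because $\lambda^0>0$. By continuity in $x$ and separability, there is a fixed $x$ with $\PP\{(Q^0_tg)(x;0,U)\ne0\}>0$. Let $d=x$ on $[t,t+h)$ and $d=0$ elsewhere, and let $\varphi$ be supported in $(t,t+h)$. Then $\xi(d,U)\to-(Q^0_tg)(x;0,U)$ in probability as $h\to0$, so a small $h$ works. \qed

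\section{Appendix: Proof of Theorem \ref{thm:rate}, upper bounds}

Let $d$ have $J$ jumps. Take $\gamma=(\Lambda h)^{-2}$ for $\cM$, and $\gamma=(2ch/3)^{-2}$ for $\cM_0$. Constants depend only on $c$, $\Lambda$ and $J$. Errors in signed measures are in total variation norm.

\emph{Step 1: the weighted law of treatment.} Condition on $U=u$. The factor $1/R$ in (\ref{eq:W}) cancels the likelihood of the IV. Where $W_d\ne0$, the IV is $0$ at every half-cell boundary. Both $\mu$ and $K$ factor over half-cells, so we may integrate out $z$ one half-cell at a time.

Given the treatment history, let $P_0$ be the law of the treatment path in a half-cell when $z=0$. Let $P_1$ be its law under a pulse whose two jump times are independent and uniform on the first and last thirds. Integrating against $o$ gives $P_0$, and integrating against $q$ gives $P_1-P_0$. Thus $\EE(W_dY\mid U=u)$ is the integral of $m(\cdot,u)$ against a composition of signed kernels, one for each cell. The kernel is $P_0'P_0''$ in a cell that is not a trial. In a trial it is
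\[
\mathsf T=P_0'P_0''-\gamma\,(P_1'-P_0')\,\one\{\text{no jump in the first half}\}\,(P_1''-P_0'').
\]
Each kernel has total mass one, because $P_1''-P_0''$ has mass zero. This proves the identity $\EE(W_dY)=\EE(Y)$ under the null in Remark \ref{rem:null}.

\emph{Step 2: a trial is nearly a probability kernel.} Let $\mathsf O$ be the point mass on the path without jumps. In a half-cell, let $\delta_t$ be the compliance for leaving the current state, evaluated along that path. Let $x$ be the average over pulses of $\int z_t\delta_t\,dt$. A pulse has mean length $2h/3$, so (ii) gives $2ch/3\le|x|\le\Lambda h$.

For any $z$, two or more jumps have probability $O(h^2)$, and a single jump at $t$ has density $\lambda^{z_t}_t+O(h)$. Therefore
\[
P_1-P_0=x(\mathsf S-\mathsf O)+O(h^2).
\]
Here $\mathsf S$ is the law of a single jump whose density at $t$ is $\delta_t/x$ times the probability that the pulse covers $t$. It is a probability law because $\delta_t$ has constant sign. Since $\gamma=O(h^{-2})$,
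\[
\mathsf T=(1-p)\mathsf O+p\,\mathsf S''+O(h),\qquad p=\gamma x'x'',
\]
where $x''$ and $\mathsf S''$ are computed after no jump in the first half. By (ii), $x'$ and $x''$ have the same sign. In $\cM$ we get $p_0\le p\le1$, with $p_0=4c^2/(9\Lambda^2)$. In $\cM_0$ we get $p=1$.

Let $\tilde\PP$ be the probability law on treatment paths obtained by dropping the $O(h)$ remainder in every trial. If the remainders have norm at most $C_1h$, the signed law differs from $\tilde\PP$ by at most $(1+C_1h)^M-1$. To see this, use backward induction over cells, with the bound $(1+C_1h)^j-1$ when $j$ trials remain available. A cell that is not a trial preserves the bound. A trial gives at most $C_1h(1+C_1h)^{j-1}+(1+C_1h)^{j-1}-1=(1+C_1h)^j-1$.

\emph{Step 3: treatment tracks the target under $\tilde\PP$.} Let $N$ be the number of jumps of $A$ outside trials. These occur at rate at most $\Lambda$, so $N$ is stochastically dominated by a Poisson variable with mean $\Lambda$. Call a trial successful if $A$ jumps in it. Between the starts of two consecutive successful trials, either $d$ jumps or $A$ jumps outside a trial. So there are at most $1+N+J$ successes.

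If fewer than $M$ trials occur, every cell in which $A$ and $d$ differ is a trial or contains one of those $N+J$ jumps. In that case $\|A-d\|\le2h(M+N+J)$. By (iii), when $Mh\le1$,
\begin{equation}\label{eq:bias}
|\EE(W_dY)-\EE(Y_d)|\le O(Mh)+\sup_u\tilde\PP(M\text{ trials occur}).
\end{equation}
In $\cM$, each trial succeeds with conditional probability at least $p_0$. Chernoff's bound shows that the last term is at most
\[
e^{-p_0M/8}+\sup_u\tilde\PP(1+N+J>p_0M/2)=O(e^{-p_0M/8}).
\]
In $\cM_0$ every trial succeeds, so the last term is at most
\[
\Lambda^{M-1-J}/(M-1-J)!=\exp\{-(1+o(1))M\log M\}.
\]

\emph{Step 4: variance and tuning.} Where $W_d\ne0$, the IV has at most $4M$ jumps, so $R\ge\Lambda^{-4M}e^{-\Lambda}$. Each trial contributes a factor $O(h^{-6})$ to (\ref{eq:W}). Hence $|W_d|\le(C_2/h)^{6M}$.

For $\cM$, take $M=\lceil\sqrt{\log n}/6\rceil$ and $1/(2h)=\lceil e^M\rceil$. Then $|W_d|\le n^{1/6+o(1)}$, and (\ref{eq:bias}) is $O(\exp\{-c^2\sqrt{\log n}/(108\Lambda^2)\})$.

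For $\cM_0$, take $M=\lceil\tfrac14\sqrt{\log n/\log\log n}\rceil$ and $1/(2h)=M^M$. Then $|W_d|\le n^{3/16+o(1)}$, and (\ref{eq:bias}) is at most $\exp\{-(\tfrac18+o(1))\sqrt{\log n\log\log n}\}$.

In both cases $\hat\theta_d$ has standard deviation at most $n^{-1/4}$ for large $n$. The bounds for $\hat\theta_d$ follow. So do those for $\hat\theta_1-\hat\theta_0$, since $\beta_1=\EE(Y_1)-\EE(Y_0)$ under (\ref{eq:msmm}). \qed

\section{Appendix: Proof of Theorem \ref{thm:rate}, lower bounds}

Throughout, there are no covariates, $\rho\equiv1$, and $Y$ is binary. We use Le Cam's two-point method. The first construction also uses moment matching, as in Lepski, Nemirovski and Spokoiny (1999).

\begin{lemma}\label{lem:lecam}
Fix a law of $U$ and intensities allowed by the class. Suppose $\psi(a,u)$ is bounded by $G$ and $G$-Lipschitz in $a$, that $\EE\,\psi(a,U)=1$ for every regime $a$, and that
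\begin{equation}\label{eq:hidden}
\sup_z\int\big|\EE\{K(a\mid z,U)\psi(a,U)\}\big|\,\mu(da)\le G/n .
\end{equation}
Then $\mathcal{R}_n\ge1/(8G)$.
\end{lemma}

\begin{proof}
Let $\epsilon=1/(2G)$, $m_0=1/2$ and $m_1(a,u)=1/2+\epsilon\psi(a,u)\int_0^1a_t\,dt$. Both functions lie in $[0,1]$ and are $1$-Lipschitz. They satisfy (\ref{eq:msmm}) with $\beta_1=0$ and $\beta_1=\epsilon$. By (\ref{eq:hidden}), the two observed laws are within total variation distance $1/(2n)$. Their $n$-fold products are therefore within $1/2$. The two risks of any estimator then sum to at least $\epsilon/2$.
\end{proof}

Both constructions use the following function. Let $r$ be uniform on $\{1,2\}$. For $0<cs\le1$ put $\phi_s(2)=2/(1-e^{-cs})$ and $\phi_s(1)=2-\phi_s(2)$. Then
\begin{equation}\label{eq:phi}
\EE\,\phi_s(r)=1,\qquad \EE\{\phi_s(r)e^{-crs}\}=0,\qquad|\phi_s|\le4/(cs).
\end{equation}

\subsection{The class $\cM$}

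Let $k=\lceil\sqrt{\log n}\rceil$ and define $\tau$ by $4c\tau=e^{-k}$. Put $v_i=1+i/k$ for $0\le i\le k$. Let $\ell_i=\prod_{j\ne i}v_j/(v_j-v_i)$ be the Lagrange weights for extrapolation to $0$. Then
\[
S:=\sum_i|\ell_i|\le\sum_i\frac{(2k)^k}{i!\,(k-i)!}\le(4e)^k .
\]
Let $V=v_i$ with probability $|\ell_i|/S$, and put $\pi(v_i)=S\,\mathrm{sign}(\ell_i)$. Then $\EE\{\pi(V)f(V)\}=f(0)$ for every polynomial $f$ of degree at most $k$.

Let $U$ consist of $V$, $r$ and a fair binary type, all independent. All switching rates are $c(1+z)$, with these exceptions.
\begin{itemize}
\item For type 0, the starting rate on $[0,\tau]$ is $cV(1+z)$.
\item For type 1, the stopping rate on $[0,\tau]$ is $cV(1+z)$, and the starting rate on $[0,\tau/2]$ is $c(r+z)$.
\end{itemize}
The rates are at most $4c$ and compliance is at least $c$. With $\chi(a)=\min\{1,\,2\tau^{-1}\int_0^\tau a_t\,dt\}$, set
\[
\psi=2\pi(V)\chi(a)\ \text{ for type 0},\qquad \psi=2\pi(V)\phi_{\tau/2}(r)\{1-\chi(a)\}\ \text{ for type 1}.
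\]
Then $\EE\psi=1$. For large $n$, the bound and the Lipschitz condition hold with $G=32S/(c\tau^2)$.

To check (\ref{eq:hidden}), fix $z$, $r$ and the type. Consider a path with $j\ge1$ jumps whose rate involves $V$. Its likelihood is $K=V^je^{-c(V-1)s}K|_{V=1}$, where $0\le s\le2\tau$ does not depend on $V$. We have
\[
|\EE\{\pi(V)V^je^{-cVs}\}|\le S\,2^j(4c\tau)^{(k+1-j)_+}.
\]
For $j>k$ this is immediate. For $j\le k$, subtract from $e^{-cVs}$ its Taylor polynomial of degree $k-j$, which contributes zero to the expectation.

When $V=1$, paths with $j$ such jumps have probability at most $(2c\tau)^j/j!$. So the integral of $|\EE\{\pi(V)K\}|$ over all paths with $j\ge1$ is at most
\[
Se^{2c\tau}\sum_{j\ge1}(4c\tau)^{\max(j,k+1)}/j!\le3S(4c\tau)^{k+1}.
\]

For type 0, $\chi(a)>0$ forces a start in $[0,\tau]$, so $j\ge1$. For type 1, $\chi(a)<1$ forces either a stop in $[0,\tau]$, so that $j\ge1$, or no jump in $[0,\tau/2]$. In the latter case $r$ enters $K$ only through $e^{-cr\tau/2}$, and the contribution vanishes by (\ref{eq:phi}).

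The left side of (\ref{eq:hidden}) is thus at most $3S(4c\tau)^{k+1}\{1+8/(c\tau)\}\le Ge^{-k^2}\le G/n$. Finally, $\log G\le(3+\log4)k+O(1)$ and $3+\log4<5$. Lemma \ref{lem:lecam} gives the lower bound for $\cM$.

\subsection{The class $\cM_0$}

Let $H=\lceil\log n\rceil$ and $k=\lceil\sqrt{\log n/\log\log n}\rceil$, and define $\tau$ by $(6c\tau)^k=1/n$. For large $n$ we have $\tau\le1/(2H)$. Cut $[0,1]$ into $H$ equal windows $I_1,\dots,I_H$. Let $U=(r_1,\dots,r_H)$ consist of independent copies of $r$. Both switching rates are $c(r_i+z)$ in the first half of $I_i$ and $c(1+z)$ in its second half. Compliance is identically $c$ and the rates are at most $3c$.

Put
\[
\chi_i(a)=\Big(1-\tau^{-1}\min\Big\{\int_{I_i}a_t\,dt,\ \int_{I_i}(1-a_t)\,dt\Big\}\Big)_+ .
\]
For each set $T$ of $k$ windows, let $\chi_T=\prod_{i\in T}\chi_i$ and $\phi_T=\prod_{i\in T}\phi_{1/(2H)}(r_i)$. With $\Sigma=\sum_T\chi_T$, set
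\[
\psi=\frac{\sum_T\chi_T\phi_T+(1-\Sigma)_+}{\max(1,\Sigma)} .
\]
By (\ref{eq:phi}), $\EE\psi=1$ and $|\psi|\le b^k$, where $b=8H/c$. Each $\chi_T$ is $\tau^{-1}$-Lipschitz because the windows are disjoint, and there are at most $H^k$ sets $T$. So $\psi$ is $G$-Lipschitz with $G=3(Hb)^k/\tau$.

To check (\ref{eq:hidden}), note that $K$ factors over windows, with $r_i$ appearing only in the $i$th factor. By (\ref{eq:phi}), $\EE(K\phi_T)=0$ unless $a$ jumps in the first half of every window in $T$. Suppose $a$ jumps in the first half of $I_i$ and $\chi_i(a)>0$. Then either its first jump in $I_i$ is within $\tau$ of the start of $I_i$, or its next jump is within $\tau$ of the first. Given $U$ and the history before $I_i$, this has probability at most $6c\tau$. Hence
\[
\sum_T\int\chi_T\,|\EE(K\phi_T)|\,d\mu\le(Hb)^k(6c\tau)^k\le G/(3n).
\]

If $\Sigma<1$, then fewer than $k$ windows are free of jumps, so $a$ has more than $H-k$ jumps. This has probability at most $(3c)^{H-k}/(H-k)!=o(1/n)$. Thus (\ref{eq:hidden}) holds for large $n$. Finally,
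\[
\log G=k\log(8H^2/c)+k^{-1}\log n+O(1)=(3+o(1))\sqrt{\log n\log\log n},
\]
and Lemma \ref{lem:lecam} gives the lower bound for $\cM_0$. \qed

\end{document}
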